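\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Id}{\mathop{\rm Id}\nolimits}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{\sc Lemma}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\newtheorem{thm}[lem]{\sc Theorem}

\begin{document}

\title{A short proof of the asymptotic formula for the graded codimensions of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group of order $k$ and give $M_k(\CC)$ its crossed product $G$--grading. Haile and Natapov found the asymptotics of the graded codimensions of this algebra. We give a short, self-contained proof of their formula. We show that the $n$-th codimension differs from a single trigonometric integral by at most $k^2(k^2-1)^n$, and the formula then follows by dominated convergence.
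\end{abstract}

\footnotetext{{\it 2020 Mathematics Subject Classification:} Primary 16R10, 16W50; Secondary 05A16, 05C45.}
\footnotetext{{\it Keywords:} matrix algebra, crossed product grading, graded codimension, Eulerian path.}

\section{Introduction.}

Let $G$ be a group of order $k\geq 2$ with identity element $e$. Index the rows and columns of $A=M_k(\CC)$ by the elements of $G$, and write $E_{a,b}$ for the matrix units. The {\it crossed product grading} $A=\oplus_{g\in G}A_g$ is given by
$$A_g={\rm span}\{E_{a,b} \mid a^{-1}b=g\}.$$
In other words, it is the elementary grading defined by a $k$--tuple listing each element of $G$ once.

A polynomial over $\QQ$ in noncommuting variables $x_{j,g}$ ($j\geq 1$, $g\in G$) is a {\it graded identity} of $A$ if it vanishes whenever each $x_{j,g}$ is replaced by an element of $A_g$. Let $\Id^G(A)$ be the ideal of these identities. For $n\geq 1$ let $P_n^G$ be the $\QQ$--span of the {\it strongly multilinear} monomials
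$$x_{j_1,g_1}x_{j_2,g_2}\cdots x_{j_n,g_n},\qquad \{j_1,\dots,j_n\}=\{1,\dots,n\},\quad g_1,\dots,g_n\in G.$$
The $n$-th {\it graded codimension} of $A$ is
$$c_n^G(A)=\dim\frac{P_n^G}{P_n^G\cap\Id^G(A)}.$$

The asymptotics of the ungraded codimensions of $M_k(\CC)$ are due to Regev \cite{Re}. For the crossed product grading, Haile and Natapov \cite{HN} showed that $c_n^G(A)$ depends only on $k$ and $n$, and that
\begin{equation}\label{main}
c_n^G(A)\sim\frac{k^{\frac{k}{2}+1}}{(4\pi)^{\frac{k-1}{2}}}\ n^{-\frac{k-1}{2}}\ k^{2n}\qquad (n\rightarrow\infty).
\end{equation}

We know of two earlier proofs. The one in \cite{HN} expresses the codimension as the number of labeled graphs with an Eulerian path. It applies Euler's criterion, drops the connectivity condition, and adds an edge to pass to balanced graphs, which are counted by a sum of squares of multinomial coefficients. The disconnected graphs are then estimated by splitting off the component of $e$ and using a convolution identity for these sums. The asymptotic evaluation of the sum is quoted from Richmond and Shallit \cite{RS}. The second proof is that of Karasik and Shpigelman \cite{KS}, who treat all elementary gradings by means of invariant theory and Hilbert series.

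The proof given here rests on the observation that connectivity need not be studied at all. All but at most $k^2(k^2-1)^n$ of the graphs with $n$ labeled edges have an edge from every vertex to every vertex. In such a graph a greedy walk finds an Eulerian path as soon as the degrees allow one. The degree condition, in turn, is detected by one integral, and we obtain
\begin{equation}\label{estimate}
0\ \leq\ \frac{1}{(2\pi)^{k-1}}\int_{[-\pi,\pi]^{k-1}}|S|^{2n}\,\overline{S}\,d\theta\ -\ c_n^G(A)\ \leq\ k^2(k^2-1)^n,
\end{equation}
where $S=1+\sum_{g\neq e}\exp(i\theta_g)$. Formula (\ref{main}) follows on rescaling $\theta$. Thus Euler's criterion, the added edge, the multinomial sums, the convolution identity and the theorem of Richmond and Shallit all drop out. The only results we quote are dominated convergence and the value of a Gaussian integral. The relative error in (\ref{estimate}) is exponentially small, whereas the corresponding estimate in \cite{HN} is $O(1/n)$.

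The individual tools are not new. The graph of a monomial, the statement of Proposition \ref{count} and the comparison with the number $\gamma_k(n)$ below come from \cite{HN}. Reading products of matrix units as Eulerian paths goes back to Swan \cite{Sw}. The walk in Lemma \ref{walk} follows the last exit rule of van Aardenne-Ehrenfest and de Bruijn \cite{AB}, with a star as the spanning tree. The integral is handled by Laplace's method, as in P\'olya's work on random walks \cite{Po}, and the related integrals of $|S|^{2n}$ are studied in \cite{BNSW}.

Section \ref{section:graph} contains the algebra and the walk, and Section \ref{section:asymptotics} the proofs of (\ref{estimate}) and (\ref{main}). We finish by recovering the closed formula of \cite{HN} for $k=2$.

\section{Monomials, matrix units and Eulerian paths.}\label{section:graph}

By a {\it graph} we mean an $n$--tuple $\Gamma=((a_1,b_1),\dots,(a_n,b_n))$ of elements of $G\times G$. Its vertices are the elements of $G$, and its edge $j$ leaves $a_j$ and enters $b_j$. An {\it Eulerian path} is an ordering of all $n$ edges in which each edge after the first leaves the vertex that the previous one entered. It need not visit every vertex.

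Let $\eps_g$, $g\in G$, be the standard basis of $\ZZ^G$. For a set $R$ of edges put
$$\partial R=\sum_{j\in R}(\eps_{b_j}-\eps_{a_j}).$$
The $g$--coordinate of $\partial R$ is the number of edges of $R$ entering $g$ minus the number leaving $g$. If $R$ forms a path from $a$ to $b$, the sum telescopes to $\eps_b-\eps_a$. So a graph with an Eulerian path from $e$ to $h$ satisfies
\begin{equation}\label{degree}
\partial\Gamma=\eps_h-\eps_e,
\end{equation}
and in particular $\Gamma$ determines $h$.

\begin{prop}\label{count}
The codimension $c_n^G(A)$ equals the number of graphs with an Eulerian path starting at $e$. In particular it depends only on $k$ and $n$.
\end{prop}

\begin{proof}
Let $f\in P_n^G$. Choosing values $Y_{j,g}\in A_g$ for the variables amounts to choosing $n$ matrices $Y_j=\sum_gY_{j,g}$, and the value of $f$ is linear in each $Y_j$. Write $f(\Gamma)$ for the value at $Y_j=E_{a_j,b_j}$. Then $f$ is an identity if and only if $f(\Gamma)=0$ for all $\Gamma$. It is enough that row $e$ of every $f(\Gamma)$ vanish, because the graded automorphisms $E_{a,b}\mapsto E_{ca,cb}$, $c\in G$, permute these substitutions and move any row to row $e$.

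Let $m=x_{j_1,g_1}\cdots x_{j_n,g_n}$. Row $e$ of $m(\Gamma)$ is nonzero for exactly one graph $\Gamma=\Gamma_m$, the one in which edge $j_r$ goes from $g_1\cdots g_{r-1}$ to $g_1\cdots g_r$ for each $r$. The graphs $\Gamma_m$ are precisely those with an Eulerian path starting at $e$. Moreover $m(\Gamma_m)=E_{e,h}$, where by (\ref{degree}) the element $h$ depends only on $\Gamma_m$. Hence row $e$ of $f(\Gamma)$ vanishes if and only if the coefficients in $f$ of the monomials $m$ with $\Gamma_m=\Gamma$ add up to zero.

This says that $P_n^G\cap\Id^G(A)$ is the kernel of the linear map $m\mapsto\Gamma_m$ from $P_n^G$ to the $\QQ$--space with the graphs as a basis. The rank of this map is the number of distinct $\Gamma_m$.
\end{proof}

From now on we write $c_k(n)$ for $c_n^G(A)$. We need the following partial converse to (\ref{degree}).

\begin{lem}\label{walk}
Suppose that $\partial\Gamma=\eps_h-\eps_e$ and that $\Gamma$ has an edge from $g$ to $h$ for every $g\neq h$. Then $\Gamma$ has an Eulerian path starting at $e$.
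\end{lem}

\begin{proof}
For each $g\neq h$ reserve one edge from $g$ to $h$. Walk from $e$ along unused edges for as long as possible, taking a reserved edge only when no other unused edge leaves the current vertex. Say the walk stops at $v$, and let $R$ be the set of unused edges, so that $\partial R=\eps_h-\eps_v$.

No edge of $R$ leaves $v$, so the $v$--coordinate of $\partial R$ is the number of edges of $R$ entering $v$. This number is not negative, which forces $v=h$. Then $\partial R=0$, so no edge of $R$ enters $h$. Thus every reserved edge has been used, and by our rule no edge of $R$ leaves any $g\neq h$ either. So $R$ is empty.
\end{proof}

\section{The asymptotics of the codimensions.}\label{section:asymptotics}

Let $\gamma_k(n)$ be the number of graphs that satisfy (\ref{degree}) for some $h\in G$. We write points of $\RR^{k-1}$ as $\theta=(\theta_g)_{g\neq e}$, always with the convention $\theta_e=0$, and put $S(\theta)=\sum_{g\in G}\exp(i\theta_g)$. The next proposition is (\ref{estimate}).

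\begin{prop}\label{integral}
We have $0\leq\gamma_k(n)-c_k(n)\leq k^2(k^2-1)^n$, and
$$\gamma_k(n)=\frac{1}{(2\pi)^{k-1}}\int_{[-\pi,\pi]^{k-1}}|S|^{2n}\,\overline{S}\,d\theta.$$
\end{prop}

\begin{proof}
By Proposition \ref{count}, the difference $\gamma_k(n)-c_k(n)$ counts the graphs that satisfy (\ref{degree}) for some $h$ but have no Eulerian path starting at $e$. By Lemma \ref{walk} such a graph omits one of the $k^2$ pairs in $G\times G$, and a given pair is omitted by $(k^2-1)^n$ graphs. This gives the inequalities.

Since $|S|^2=\sum_{a,b}\exp(i(\theta_b-\theta_a))$ and $\overline{S}=\sum_h\exp(i(\theta_e-\theta_h))$, we have
$$|S|^{2n}\,\overline{S}=\sum_{\Gamma}\sum_{h\in G}\exp\big(i\langle\partial\Gamma-\eps_h+\eps_e,\theta\rangle\big).$$
The coordinates of the integer vector $\partial\Gamma-\eps_h+\eps_e$ add up to zero, so it vanishes if and only if its coordinates at all $g\neq e$ do. Hence a term has mean value $1$ on the cube if (\ref{degree}) holds, and $0$ otherwise. Each graph satisfies (\ref{degree}) for at most one $h$, and the formula follows.
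\end{proof}

We can now prove (\ref{main}).

\begin{thm}{\rm (Haile and Natapov)}\label{asymptotic}
For every group $G$ of order $k\geq 2$, the graded codimensions of $M_k(\CC)$ with the crossed product $G$--grading satisfy
$$c_k(n)\sim\frac{k^{\frac{k}{2}+1}}{(4\pi)^{\frac{k-1}{2}}}\ n^{-\frac{k-1}{2}}\ k^{2n}\qquad (n\rightarrow\infty).$$
\end{thm}

\begin{proof}
The error $k^2(k^2-1)^n$ is exponentially smaller than the right hand side, so it suffices to prove the formula for $\gamma_k(n)$. Put
\begin{equation}\label{phi}
\varphi(\theta)=\frac{|S(\theta)|^2}{k^2}=1-\frac{1}{k^2}\sum_{a,b\in G}\big(1-\cos(\theta_a-\theta_b)\big).
\end{equation}
The substitution $\theta=t/\sqrt n$ in Proposition \ref{integral} gives
\begin{equation}\label{scaled}
\frac{(2\pi\sqrt n)^{k-1}}{k^{2n+1}}\ \gamma_k(n)=\int_{[-\pi\sqrt n,\,\pi\sqrt n]^{k-1}}\varphi(t/\sqrt n)^n\ \frac{\overline{S(t/\sqrt n)}}{k}\ dt.
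\end{equation}
For fixed $t$ we have $S(t/\sqrt n)\rightarrow k$ and $\varphi(t/\sqrt n)=1-Q(t)/n+O(n^{-2})$, where
$$Q(t)=\frac{1}{2k^2}\sum_{a,b\in G}(t_a-t_b)^2=\frac1k\sum_{g\neq e}t_g^2-\frac{1}{k^2}\Big(\sum_{g\neq e}t_g\Big)^2.$$
So the integrand tends to $\exp(-Q(t))$.

To dominate it, keep only the terms with $b=e$ in (\ref{phi}) and use $1-\cos s\geq 2s^2/\pi^2$ for $|s|\leq\pi$. With $\delta=2/(\pi k)^2$ this gives
$$0\leq\varphi(\theta)\leq 1-\delta|\theta|^2\leq\exp(-\delta|\theta|^2)\qquad\mbox{on }[-\pi,\pi]^{k-1}.$$
As $|S|\leq k$, the integrand in (\ref{scaled}) has absolute value at most $\exp(-\delta|t|^2)$.

The matrix of $Q$ is $k^{-1}I-k^{-2}J$, where $J$ is the all-ones matrix of size $k-1$. Its eigenvalues are $k^{-2}$, once, and $k^{-1}$, with multiplicity $k-2$, so its determinant is $k^{-k}$. By dominated convergence (\ref{scaled}) tends to
$$\int_{\RR^{k-1}}\exp(-Q(t))\,dt=\pi^{\frac{k-1}{2}}k^{\frac k2}.$$
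Therefore $\gamma_k(n)\sim k^{2n+1+\frac k2}(4\pi n)^{-\frac{k-1}{2}}$, as required.
\end{proof}

When $k=2$ the same two steps give the exact value.

\begin{cor}{\rm (Haile and Natapov)}
$\displaystyle c_2(n)=\binom{2n+1}{n}-2^n+1$.
\end{cor}

\begin{proof}
Let $G=\{e,\sigma\}$. By Proposition \ref{integral}, $\gamma_2(n)$ is the constant term of $(1+z)^n(1+z^{-1})^{n+1}$, which is $\binom{2n+1}{n}$. Suppose $\Gamma$ satisfies (\ref{degree}) and has an edge that is not a loop. If $h=\sigma$ it has an edge from $e$ to $\sigma$, and if $h=e$ it has edges in both directions. In either case Lemma \ref{walk} applies. There remain the $2^n$ graphs made of loops only. All of them satisfy (\ref{degree}) with $h=e$, and exactly one has an Eulerian path starting at $e$.
\end{proof}

\end{document}
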